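\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ve}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyper}[2]{H(#1,#2)}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}

\title{A short proof of the classification of terminal simplicial reflexive
$d$-polytopes with $3d-1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of \O bro's classification of terminal
simplicial reflexive $d$-polytopes with $3d-1$ vertices. It works in all
dimensions at once and uses no other classification result.
\end{abstract}

\section{Introduction}

Fix a lattice $N$ of rank $d\geq 1$, with dual lattice $M$, and put
$N_\R=N\otimes_\Z\R$. Consider a polytope $P\subset N_\R$ with $0$ in its
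interior, whose vertex set $\Ve(P)$ lies in $N$. It is \emph{reflexive}
(\cite{batyrev94}) if each facet lies in a hyperplane $\pair{u}{\cdot}=1$ with
$u\in M$. It is \emph{simplicial} if each facet is a simplex, and
\emph{terminal} if $P\cap N=\Ve(P)\cup\{0\}$. All three properties hold for
\emph{smooth Fano} polytopes, in which the vertices of each facet form a basis
of $N$. Polytopes that differ by an automorphism of $N$ are \emph{isomorphic}.

Casagrande proved that $|\Ve(P)|\leq 3d$ for simplicial reflexive $P$, and
determined when equality holds (\cite{casagrande06}). \O bro classified the
terminal ones with $3d-1$ vertices (\cite{obro08}), and Nill and \O bro later
removed the terminality assumption (\cite{no10}). The terminal case with $3d-2$
vertices is settled in \cite{ajp14}, and smooth Fano polytopes with $3d-k$
vertices are studied in \cite{an16}. The purpose of this note is a simpler
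proof of \O bro's result.

\begin{thm}[\cite{obro08} theorem 1]
\label{main}
Every terminal simplicial reflexive $d$-polytope $P$ with $3d-1$ vertices is a
smooth Fano polytope. In a suitable basis $e_1,\ldots,e_d$ of $N$, its vertices
are
\begin{equation}
\label{polytope1}
\begin{array}{c}
e_1,\ \pm e_2,\ \ldots,\ \pm e_d,\\
\pm(e_1-e_2),\ \pm(e_3-e_4),\ \ldots,\ \pm(e_{d-1}-e_d)
\end{array}
\end{equation}
when $d$ is even. When $d$ is odd they are either
\begin{equation}
\label{polytope2}
\begin{array}{c}
\pm e_1,\ \ldots,\ \pm e_{d-1},\ e_d,\\
\pm(e_1-e_2),\ \pm(e_3-e_4),\ \ldots,\ \pm(e_{d-2}-e_{d-1}),\ e_1-e_d
\end{array}
\end{equation}
with $d\geq 3$, or
\begin{equation}
\label{polytope3}
\begin{array}{c}
\pm e_1,\ \ldots,\ \pm e_d,\\
\pm(e_2-e_3),\ \pm(e_4-e_5),\ \ldots,\ \pm(e_{d-1}-e_d).
\end{array}
\end{equation}
\end{thm}

Our main tool is a \emph{parallelogram rule}: if two different pairs of
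vertices have the same sum, then this sum is a vertex or the origin. It lets us
find new vertices by adding known ones, in the coordinates of a single facet.

From \cite{obro08} we keep the idea of evaluating a facet normal on the sum of
all vertices, and the three cases this leads to. The saving is in the treatment
of those cases.
\begin{itemize}
\item In case 1, \cite{obro08} pairs off the vertices by moving from one
special facet to another, separately in two subcases. Here one parallelogram
gives the pairing.
\item Case 2 is excluded in \cite{obro08} by studying neighboring facets and
their neighbors. Here it is excluded by two parallelograms.
\item In case 3, \cite{obro08} finds a lattice basis by a descent on volumes,
and then quotes Nill's classification of centrally symmetric simplicial
reflexive polytopes with the most vertices (\cite{nill05} theorem 5.9). Here a
count of negative coordinates replaces both steps.
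\end{itemize}
The classification of reflexive polygons, used in \cite{obro08} for $d=2$, is
not needed either. The only other proof we know is that of the more general
theorem in \cite{no10}. It refers back to cases 1 and 2 of \cite{obro08}, and
also quotes a classification of symmetric polytopes. Everything used below is
proved below; the citations only give credit.

Section \ref{notation} contains the parallelogram rule and one standard lemma,
and section \ref{sum} the count. In section \ref{many} we describe the facets
for which the count is extremal. Theorem \ref{main} is proved in section
\ref{proof}.

\section{Notation and basic results}
\label{notation}

\emph{In the rest of the paper $P$ is a terminal simplicial reflexive
$d$-polytope.}

Each facet $F$ has a normal $u_F\in M$ which equals $1$ on $F$, and $P$ is cut
out by the inequalities $\pair{u_F}{x}\leq 1$. By integrality,
$\pair{u_F}{x}\leq 0$ for every vertex $x\notin F$. We write
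$$
\hyper{F}{k}=\{x\in N\ |\ \pair{u_F}{x}=k\}.
$$

\subsection{Sums of two vertices}

The first part of the next lemma is due to Nill (\cite{nill05} proposition
3.1). The second part, an immediate consequence, is the parallelogram rule.

\begin{lem}
\label{add}
Let $x,y\in\Ve(P)$. Each of the following conditions implies that
$x+y\in\Ve(P)\cup\{0\}$.
\begin{enumerate}
\item No facet contains both $x$ and $y$.
\item $x+y=z+w$ for some $z,w\in\Ve(P)$ with $z\notin\{x,y\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (1) we have $\pair{u_G}{x+y}\leq 1$ for all facets $G$. So
$x+y\in P\cap N$, and terminality applies. Under (2), a facet $G$ containing
$x$ and $y$ would have $\pair{u_G}{z+w}=2$, and so would contain $z$ and $w$.
This is impossible, because the vertices of $G$ are linearly independent. Thus
(2) implies (1).
\end{proof}

\subsection{Coordinates given by a facet}

Once a facet $F$ has been chosen, we call its vertices $e_1,\ldots,e_d$. They
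form a basis of $N_\R$, and we write $x=\sum x_ie_i$, so that
$\pair{u_F}{x}=\sum x_i$. The \emph{neighbor of $F$ opposite $e_i$} is the
other facet containing $\Ve(F)\setminus\{e_i\}$. We denote it by $F_i$.
Comparing values on $e_1,\ldots,e_d$ gives
\begin{equation}
\label{neighbor}
\pair{u_{F_i}}{x}=\pair{u_F}{x}-\lambda_ix_i,
\qquad\text{where }\lambda_i=1-\pair{u_{F_i}}{e_i}\geq 1.
\end{equation}
The following facts are known (\cite{debarre} section 2.3, \cite{nill05} lemma
5.5, \cite{obro08} lemmas 4 and 8).

\begin{lem}
\label{zero}
Let $F$ be a facet of $P$.
\begin{enumerate}
\item The sets $\{i\ |\ x_i<0\}$, for $x\in\Ve(P)\cap\hyper{F}{0}$, are
non-empty and pairwise disjoint. In particular
$|\Ve(P)\cap\hyper{F}{0}|\leq d$.
\item If $x_i$ is the only negative coordinate of a vertex $x\in\hyper{F}{0}$,
then $x\in F_i$ and $x=e_j-e_i$ for some $j\neq i$. Moreover, the $i$-th
coordinate of every point of $N$ is then an integer.
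\end{enumerate}
\end{lem}

\begin{proof}
(1) The coordinates of $x\neq 0$ add up to $0$, so one of them is negative. If
$x_i<0$, then $\pair{u_{F_i}}{x}>0$ by (\ref{neighbor}). Hence $x$ is the
unique vertex of $F_i$ outside $F$, and is determined by $i$.

(2) We just saw that $x\in F_i$. Put $t=-x_i=\sum_{j\neq i}x_j$, so that
$x+te_i=\sum_{j\neq i}x_je_j$. Every facet normal is at most $t$ on the right
hand side, so no facet contains both $x$ and $e_i$. By lemma \ref{add}(1) the
point $x+e_i\in\hyper{F}{1}$ is a vertex $e_j$, and $j\neq i$ as $x\neq 0$.
Inserting $x$ in (\ref{neighbor}) now gives $\lambda_i=1$. So the $i$-th
coordinate function is $u_F-u_{F_i}$, which lies in $M$.
\end{proof}

\section{The sum of the vertices}
\label{sum}

\emph{In this section $P$ has $3d-1$ vertices.}

We put the count of \cite{obro08} section 3 in the form of an identity. Let
$\nu_P$ be the sum of the vertices of $P$. For any facet $F$ let
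$$
\delta_F=\sum_{k\geq 2}(k-1)\,|\Ve(P)\cap\hyper{F}{-k}|.
$$
Summing $\pair{u_F}{x}+1$ over all vertices $x$, we get
$$
\pair{u_F}{\nu_P}+3d-1=2d+|\Ve(P)\cap\hyper{F}{0}|-\delta_F.
$$
Together with lemma \ref{zero}(1) this yields
\begin{equation}
\label{count}
d-1+\pair{u_F}{\nu_P}+\delta_F\ =\ |\Ve(P)\cap\hyper{F}{0}|\ \leq\ d.
\end{equation}

\section{Facets with $d$ vertices in $\hyper{F}{0}$}
\label{many}

The first two statements below are lemmas 8 and 9 of \cite{obro08}; for the
second we give a direct argument that avoids lemma 7 of that paper. The third
statement is the step that pairs off the vertices. It is related to known
restrictions on two relations $x+y=z$ with a common summand
(\cite{casagrande03}, \cite{nill05} lemma 5.11). The notation $\phi$ is taken
from \cite{ajp14}.

\begin{lem}
\label{full}
Let $F$ be a facet with $|\Ve(P)\cap\hyper{F}{0}|=d$.
\begin{enumerate}
\item The points $e_1,\ldots,e_d$ form a basis of $N$, and the vertices in
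$\hyper{F}{0}$ are
$$
n_i=e_{\phi(i)}-e_i\in F_i,\qquad 1\leq i\leq d,
$$
for a map $\phi$ from $\{1,\ldots,d\}$ to itself without fixed points.
\item Every vertex in $\hyper{F}{-1}$ is one of the points $-e_i$.
\item If $-e_i$ is a vertex, then $\phi(\phi(i))=i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $d$ disjoint sets of lemma \ref{zero}(1) must be the $d$ singletons, so
lemma \ref{zero}(2) applies to every index.

(2) Let $x\in\hyper{F}{-1}$ be a vertex. Its coordinates are integers with sum
$-1$. The vertices of $F_i$ are $n_i$ and the $e_l$ with $l\neq i$. So
$x\notin F_i$, and (\ref{neighbor}) gives $x_i\geq -1$ for all $i$. It
therefore suffices to rule out $x_i=x_j=-1$ with $i\neq j$.

Suppose this happens, and let $G$ be the neighbor of $F_i$ opposite $e_j$. It
contains $n_i$ and all $e_l$ with $l\neq i,j$. It does not contain $e_j$. Nor
does it contain $e_i$, because $n_i+e_i\in P$. Hence
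$$
\pair{u_G}{x}=1-\pair{u_G}{e_i}-\pair{u_G}{e_j}\geq 1 .
$$
So $x\in G$, and $u_G$ is $0$ on $e_i,e_j$ and $1$ on the other $e_l$. This
description of $u_G$ is symmetric in $i$ and $j$. Exchanging their roles thus
produces the same facet $G$, and shows that $n_j\in G$. But then the
$(d-1)$-simplex $G$ has the $d+1$ vertices $x$, $n_i$, $n_j$ and $e_l$,
$l\neq i,j$.

(3) Put $j=\phi(i)$ and $k=\phi(j)$. Lemma \ref{add}(2) applies to
$$
n_i+n_j=e_k+(-e_i),
$$
so $e_k-e_i$ is a vertex or the origin. If it were a vertex, then (1) would
give $k=\phi(i)=j$, making $j$ a fixed point of $\phi$. Hence $k=i$.
\end{proof}

\section{Proof of the theorem}
\label{proof}

\emph{In this section $P$ again has $3d-1$ vertices.}

\begin{description}
\item[Case 1: $\nu_P\neq 0$.] As $P$ is bounded, some facet $F$ has
$\pair{u_F}{\nu_P}>0$. By (\ref{count}) we have $\delta_F=0$, and there are $d$
vertices in $\hyper{F}{0}$. This leaves $d-1$ vertices in $\hyper{F}{-1}$. By
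lemma \ref{full} they are the points $-e_i$ with $i\neq m$, for some index $m$,
and $\phi(\phi(i))=i$ for all $i\neq m$. So the $2$-cycles of $\phi$ cover
either all indices or all indices except $m$.

If they cover all indices, then $d$ is even. Renumbering so that $m=1$ and the
cycles are $\{1,2\},\{3,4\},\ldots$, we obtain (\ref{polytope1}). Otherwise $d$
is odd. Renumbering so that $m=d$, $\phi(d)=1$ and the cycles are
$\{1,2\},\{3,4\},\ldots$, we obtain (\ref{polytope2}).

\item[Case 2: $\nu_P=0$ and $P\neq -P$.] Choose a vertex $v$ with
$-v\notin P$, and then a facet $F$ with $\pair{u_F}{v}\leq -2$. By
(\ref{count}) we have $\delta_F=1$, and lemma \ref{full} applies to $F$. In
particular $v\in\hyper{F}{-2}$, and $v$ is the only vertex below
$\hyper{F}{-1}$. With $I=\{i\ |\ -e_i\in\Ve(P)\}$, the equation $\nu_P=0$ reads
\begin{equation}
\label{balance}
-v=\sum_{i=1}^d e_{\phi(i)}-\sum_{i\in I}e_i .
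\end{equation}
By lemma \ref{full}(3) the set $I$ lies in the image of $\phi$, so $-v$ has
non-negative integer coordinates. Thus $v=-e_a-e_b$ for some indices $a,b$.

The lattice point $-e_a$ is the midpoint of $v$ and $e_b-e_a$, so
$e_b-e_a\notin P$ by terminality. Hence $\phi(a)\notin\{a,b\}$, and likewise
$\phi(b)\notin\{a,b\}$. The term $e_{\phi(a)}$ must therefore cancel in
(\ref{balance}), which means that $-e_{\phi(a)}$ is a vertex. Now apply lemma
\ref{add}(2) twice:
\begin{align*}
v+e_b&=n_a+(-e_{\phi(a)}) &&\text{gives}\quad -e_a\in\Ve(P),\\
v+e_{\phi(b)}&=n_b+(-e_a) &&\text{gives}\quad e_{\phi(b)}-e_a-e_b\in\Ve(P).
\end{align*}
The last vertex lies in $\hyper{F}{-1}$ and has a positive coordinate, contrary
to lemma \ref{full}(2). So this case does not occur.

\item[Case 3: $P=-P$.] Let $F$ be any facet. The vertices of $P$ are
$\pm e_1,\ldots,\pm e_d$ and $d-1$ points of $\hyper{F}{0}$, which come in
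pairs $\pm x$. So $d$ is odd. By lemma \ref{zero}(1), at most one of these
$d-1$ points has more than one negative coordinate. Hence each pair has a
member to which lemma \ref{zero}(2) applies, and is of the form $\pm(e_i-e_j)$.
By lemma \ref{zero}(1), different pairs have no index in common. After
renumbering, the vertices are those in (\ref{polytope3}).

By lemma \ref{zero}(2) the coordinates with index $2,\ldots,d$ are integral on
$N$. So is the sum $u_F$ of all coordinates. Hence $e_1,\ldots,e_d$ is a basis
of $N$.
\end{description}

It remains to see that $P$ is smooth. In (\ref{polytope1})--(\ref{polytope3})
each vertex has at most one coordinate $1$, at most one coordinate $-1$, and
zeros elsewhere. It is classical that a square matrix with such columns has
determinant $0$ or $\pm1$. Indeed, either its rows add up to zero, or we can
expand along a column with at most one non-zero entry and use induction. The
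vertices of a facet are linearly independent, so they form a basis of $N$.
Theorem \ref{main} is proved. \qed

\bigskip

\noindent\textbf{Remark.} All three lists occur. The convex hull of
(\ref{polytope1}) is a free sum of smooth Fano polygons, namely one pentagon
and $\frac{d-2}{2}$ hexagons. The lists (\ref{polytope2}) and (\ref{polytope3})
give bipyramids over a free sum of $\frac{d-1}{2}$ such hexagons. Their apexes
have lattice distance $1$ from the base, and the segment joining the apexes
meets the base in the relative interior point $\frac12e_1$ or $0$,
respectively. So in each case we get a smooth Fano polytope with $3d-1$
vertices. For odd $d\geq 3$ the two polytopes are not isomorphic, since
$\nu_P=e_1$ for (\ref{polytope2}) and $\nu_P=0$ for (\ref{polytope3}).

\begin{thebibliography}{9}

\bibitem{ajp14}
B.~Assarf, M.~Joswig and A.~Paffenholz,
\emph{Smooth Fano polytopes with many vertices},
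Discrete Comput. Geom. \textbf{52} (2014), arXiv:1209.3186.

\bibitem{an16}
B.~Assarf and B.~Nill,
\emph{A bound for the splitting of smooth Fano polytopes with many vertices},
J. Algebraic Combin. \textbf{43} (2016), arXiv:1409.7303.

\bibitem{batyrev94}
V.~V.~Batyrev,
\emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric
varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{casagrande03}
C.~Casagrande,
\emph{Toric Fano varieties and birational morphisms},
Int. Math. Res. Not. (2003), no.~27, 1473--1505.

\bibitem{casagrande06}
C.~Casagrande,
\emph{The number of vertices of a Fano polytope},
Ann. Inst. Fourier \textbf{56} (2006), arXiv:math/0411073.

\bibitem{debarre}
O.~Debarre,
\emph{Fano varieties}, in: Higher Dimensional Varieties and Rational Points,
Bolyai Soc. Math. Stud. \textbf{12}, Springer, 2003, 93--132.

\bibitem{nill05}
B.~Nill,
\emph{Gorenstein toric Fano varieties},
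Manuscripta Math. \textbf{116} (2005), 183--210.
Numbering as in arXiv:math/0405448.

\bibitem{no10}
B.~Nill and M.~\O bro,
\emph{$\mathbb{Q}$-factorial Gorenstein toric Fano varieties with large Picard
number}, Tohoku Math. J. \textbf{62} (2010), 1--15.

\bibitem{obro08}
M.~\O bro,
\emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$
vertices}, Manuscripta Math. \textbf{125} (2008).
Numbering as in arXiv:math/0703416.

\end{thebibliography}

\end{document}
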